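\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rmd}{\,\mathrm{d}}

\title[The mean Robin-Neumann gap by double counting]{The mean Robin-Neumann gap on metric graphs by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Band, Schanz and Sofer expressed the limiting mean of the differences between Robin and Neumann eigenvalues of a compact metric graph through its total length and vertex degrees. We give a short proof of their theorem which uses only the variational principle, Parseval's identity and integration by parts. Its main step is to sum the squared entries of one matrix, first by rows and then by columns.

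The proof covers all edge lengths, multiple eigenvalues and Robin parameters of either sign at once. It also shows that the mean of the first $N$ differences is within $O(1/N)$ of its limit, and this rate is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Replacing a Neumann condition by a Robin condition shifts the eigenvalues of the Laplacian. The individual shifts, known as Robin-Neumann gaps, may fluctuate, but their mean has a simple geometric limit. Rudnick, Wigman and Yesha \cite{RWY} found this limit for planar domains, and Frank and Larson \cite{FL} extended the formula to Lipschitz sets in higher dimensions. Rivi\`ere and Royer \cite{RR} treated star graphs.

For a general compact metric graph the limit was computed by Band, Schanz and Sofer \cite[thm.~1.3]{BSS} (see also \cite{Sofer}), and independently by Bifulco and Kerner \cite[thm.~1]{BK}. Both proofs use analytic perturbation theory to write each gap as an integral over the Robin parameter, and then apply a local Weyl law. In \cite{BSS} this law comes from an ergodic theorem on the secular manifold, and rationally dependent edge lengths need a separate argument. The proof in \cite{BK} is the shortest earlier one that we know. Following Borthwick, Harrell and Jones \cite{BHJ}, it obtains the local Weyl law from Karamata's Tauberian theorem, applied to the heat kernel asymptotics of \cite{BER}.

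This paper gives an elementary proof of the formula (Theorem \ref{thm:mean}), which needs none of these tools. We trap the sum of the first $N$ gaps between two sums of squared vertex values of eigenfunctions. We then evaluate such sums (Theorem \ref{thm:local}) by comparing the graph with an interval of the same total length. The origins of the ideas involved are discussed in Section \ref{sec:discussion}.

\subsection{Definitions and notation}

Let $\Gamma$ be a metric graph with a finite vertex set $\V$, a finite edge set $\E$ and edge lengths $0<\ell_e<\infty$. Put $V:=|\V|$, $E:=|\E|$, $|\Gamma|:=\sum_e\ell_e$ and $\ell_{\min}:=\min_e\ell_e$. Loops and parallel edges are allowed, and there are no isolated vertices. We write $\E_v$ for the set of edge ends at $v$ and $\deg(v):=|\E_v|$, so a loop counts twice. All functions are real valued. The space $H^1(\Gamma)$ consists of the continuous functions on $\Gamma$ which are of class $H^1$ on every edge.

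Given $\sigma=(\sigma_v)_{v\in\V}\in\R^{\V}$, let $H^{(\sigma)}$ act as $-\mathrm{d}^2/\mathrm{d}x^2$ on those $f\in H^1(\Gamma)$ which are of class $H^2$ on every edge and satisfy
\begin{equation}\label{eq:robin}
\sum_{e\in\E_v}f'|_e(v)=\sigma_v f(v)\qquad\text{for all }v\in\V.
\end{equation}
The derivatives point away from $v$, and $\sigma=0$ gives the Neumann-Kirchhoff Laplacian. We take for granted the following standard facts \cite[secs.~1.4, 3.1]{BerKuc}. The operator $H^{(\sigma)}$ is self-adjoint in $L^2(\Gamma)$, is bounded below and has discrete spectrum. Its quadratic form is
\begin{equation}\label{eq:form}
h_\sigma[f]=\int_\Gamma (f')^2\rmd x+\sum_{v\in\V}\sigma_v f(v)^2,\qquad f\in H^1(\Gamma).
\end{equation}

Let $\lambda_1(\sigma)\le\lambda_2(\sigma)\le\dots$ be the eigenvalues, repeated according to multiplicity. Fix any corresponding orthonormal basis of eigenfunctions $(f_n^{(\sigma)})_{n\ge1}$. The \emph{Robin-Neumann gaps} are
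\[
d_n(\sigma):=\lambda_n(\sigma)-\lambda_n(0).
\]
Constants, including those implied by $O(\cdot)$, never depend on the indices $n$, $m$ or $N$.

\subsection{Main results}

\begin{thm}\label{thm:mean}
For every $\sigma\in\R^{\V}$,
\begin{equation}\label{eq:sum}
\sum_{n=1}^N d_n(\sigma)=\frac{2N}{|\Gamma|}\sum_{v\in\V}\frac{\sigma_v}{\deg(v)}+O(1).
\end{equation}
In particular, the gaps have the Ces\`aro mean
\begin{equation}\label{eq:mean}
\langle d\rangle:=\lim_{N\to\infty}\frac1N\sum_{n=1}^N d_n(\sigma)=\frac{2}{|\Gamma|}\sum_{v\in\V}\frac{\sigma_v}{\deg(v)}.
\end{equation}
\end{thm}

Theorem 1.3 of \cite{BSS} is the case of \eqref{eq:mean} in which $\sigma_v$ takes a common nonnegative value on a set of Robin vertices and vanishes elsewhere. We deduce Theorem \ref{thm:mean} from a local Weyl law with a bounded remainder.

\begin{thm}\label{thm:local}
For every $\sigma\in\R^{\V}$ and $v\in\V$,
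\begin{equation}\label{eq:local}
\sum_{n=1}^N f_n^{(\sigma)}(v)^2=\frac{2N}{\deg(v)\,|\Gamma|}+O(1).
\end{equation}
\end{thm}

\begin{rem}
The leading term of \eqref{eq:local} is known from \cite[thm.~4.1]{BHJ} and \cite[thm.~1.4]{BSS} when $\sigma=0$, and from \cite{BK} in general. These works give the remainders in \eqref{eq:sum} and \eqref{eq:local} as $o(N)$.
\end{rem}

Section \ref{sec:tools} recalls two classical lemmas, with their proofs. Theorem \ref{thm:local} is proved in Section \ref{sec:local} and Theorem \ref{thm:mean} in Section \ref{sec:mean}. Section \ref{sec:discussion}, on which the proofs do not depend, treats related work, optimality and potentials.

\section{Tools for the proofs}\label{sec:tools}

In this section and the next, $\sigma$ is fixed and we abbreviate $\lambda_n=\lambda_n(\sigma)$ and $f_n=f_n^{(\sigma)}$.

\subsection{Sums of eigenvalues}

\begin{lem}[Ky Fan's principle \cite{Fan}]\label{lem:fan}
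If $\phi_1,\dots,\phi_N\in H^1(\Gamma)$ are orthonormal in $L^2(\Gamma)$, then $\sum_{n=1}^N\lambda_n\le\sum_{j=1}^N h_\sigma[\phi_j]$.
\end{lem}

\begin{proof}
The weights $w_n:=\sum_{j=1}^N\langle\phi_j,f_n\rangle^2$ satisfy $0\le w_n\le1$, $\sum_n w_n=N$ and $\sum_n\lambda_nw_n=\sum_j h_\sigma[\phi_j]$. Hence
\[
\sum_{j=1}^N h_\sigma[\phi_j]-\sum_{n=1}^N\lambda_n
=\sum_{n\le N}(\lambda_N-\lambda_n)(1-w_n)+\sum_{n>N}(\lambda_n-\lambda_N)w_n\ge0.\qedhere
\]
\end{proof}

\subsection{The Weyl law}

Let $\omega_m:=\pi m/|\Gamma|$, $m\ge1$. These are the Dirichlet wave numbers of the interval $[0,|\Gamma|]$.

\begin{lem}\label{lem:weyl}
For $n>V$ we have $\lambda_n>0$, and $k_n:=\sqrt{\lambda_n}$ satisfies $\omega_{n-V}\le k_n\le\omega_{n+E}$.
\end{lem}

\begin{proof}
The functions vanishing at all vertices form a subspace of codimension $V$ in $H^1(\Gamma)$. On this subspace, $h_\sigma$ is the form of the Dirichlet Laplacian on the disjoint edges. Its wave numbers $\kappa_1\le\kappa_2\le\dots$ are the numbers $\pi j/\ell_e$ with $j\ge1$ and $e\in\E$. By the min-max principle, $\kappa_{n-V}^2\le\lambda_n\le\kappa_n^2$. The number of $\kappa_n$ in $[0,k]$ is $\sum_e\lfloor k\ell_e/\pi\rfloor$, which lies between $k|\Gamma|/\pi-E$ and $k|\Gamma|/\pi$. Thus $\omega_n\le\kappa_n\le\omega_{n+E}$ for all $n\geq 1$, and the lemma follows.
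\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Put $D:=\deg(v)$ and $r:=\ell_{\min}/2$. The points at distance less than $r$ from $v$ form a star with $D$ arms. Parametrize each arm by the distance $x\in[0,r)$ from $v$, and add up the restrictions of $f_n$ to the arms:
\[
u_n(x):=\sum_{e\in\E_v}f_n|_e(x).
\]
Continuity at $v$ and the condition \eqref{eq:robin} give
\[
-u_n''=\lambda_nu_n,\qquad u_n(0)=Df_n(v),\qquad u_n'(0)=\sigma_vf_n(v).
\]
So for $n>V$ there is a phase $\theta_n$ such that
\begin{equation}\label{eq:wave}
u_n(x)=A_n\cos(k_nx-\theta_n),\qquad A_n^2=\Bigl(D^2+\frac{\sigma_v^2}{k_n^2}\Bigr)f_n(v)^2.
\end{equation}

Fix $\chi\in C_c^\infty(0,r)$ with $\int\chi^2\rmd x=1$. The functions $g_m(x):=\sqrt{2/|\Gamma|}\,\sin(\omega_mx)$, $m\ge1$, form an orthonormal basis of $L^2(0,|\Gamma|)$. Define
\[
M_{nm}:=\int_0^r\chi\,u_n\,g_m\rmd x,\qquad n,m\ge1.
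\]
We compute the column sums and the row sums of $M_{nm}^2$, and then compare them. All oscillatory integrals are handled by one bound: for each $\psi\in C_c^\infty(0,r)$,
\begin{equation}\label{eq:osc}
\Bigl|\int_0^r\psi(x)\cos(tx-\theta)\rmd x\Bigr|\le\frac{C_\psi}{(1+|t|)^2}\qquad\text{for all }t,\theta\in\R.
\end{equation}
This is clear for $|t|\le1$, and follows from two integrations by parts otherwise.

\subsection*{Step 1: the columns}
Let $G_m\in L^2(\Gamma)$ be equal to $\chi g_m$ on each arm and to zero elsewhere. Then $M_{nm}=\langle f_n,G_m\rangle$. Parseval's identity in $L^2(\Gamma)$ and \eqref{eq:osc} give
\begin{equation}\label{eq:col}
\sum_{n\ge1}M_{nm}^2=\|G_m\|^2=\frac{D}{|\Gamma|}\int_0^r\chi^2\,\bigl(1-\cos(2\omega_mx)\bigr)\rmd x=\frac{D}{|\Gamma|}+O(m^{-2}).
\end{equation}

\subsection*{Step 2: the rows}
Extend $\chi u_n$ by zero to $(0,|\Gamma|)$. For $n>V$, Parseval's identity in $L^2(0,|\Gamma|)$, together with \eqref{eq:wave}, \eqref{eq:osc} and Lemma \ref{lem:weyl}, gives
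\[
\sum_{m\ge1}M_{nm}^2=\int_0^r\chi^2u_n^2\rmd x=\frac{A_n^2}{2}\bigl(1+O(n^{-2})\bigr).
\]
The integral is at most $D\max\chi^2$, by the Cauchy-Schwarz inequality and $\|f_n\|=1$. Hence $A_n$ is bounded, and by \eqref{eq:wave} so is $f_n(v)$. Inserting the value of $A_n^2$, we obtain
\begin{equation}\label{eq:row}
\sum_{m\ge1}M_{nm}^2=\frac{D^2}{2}f_n(v)^2+O(n^{-2}).
\end{equation}
After enlarging the constant, this also holds for $n\le V$.

\subsection*{Step 3: decay away from the diagonal}
For $n>V$, the product $u_ng_m$ is a sum of two cosines with bounded amplitudes and frequencies $k_n\pm\omega_m$. By Lemma \ref{lem:weyl}, both frequencies have absolute value at least $\pi(|n-m|-V-E)/|\Gamma|$. So \eqref{eq:osc} with $\psi=\chi$ yields
\begin{equation}\label{eq:decay}
|M_{nm}|\le\frac{C}{(1+|n-m|)^2}.
\end{equation}
For the finitely many $n\le V$, the same bound follows from \eqref{eq:osc} with $\psi=\chi u_n$.

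\subsection*{Step 4: double counting}
Subtract the first $N$ columns from the first $N$ rows. The entries with $n,m\le N$ cancel, and those left have $n\le N<m$ or $m\le N<n$. At most $2j$ of these have $|n-m|=j$. Therefore, by \eqref{eq:decay},
\[
\Bigl|\sum_{n\le N}\sum_{m\ge1}M_{nm}^2-\sum_{m\le N}\sum_{n\ge1}M_{nm}^2\Bigr|\le C^2\sum_{j\ge1}\frac{2j}{(1+j)^4}=O(1).
\]
The errors in \eqref{eq:col} and \eqref{eq:row} are summable, so this reads
\[
\frac{D^2}{2}\sum_{n=1}^Nf_n(v)^2=\frac{DN}{|\Gamma|}+O(1),
\]
which is \eqref{eq:local}.\qed

\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}

By \eqref{eq:form},
\[
h_\sigma[f_n^{(0)}]=\lambda_n(0)+\sum_{v\in\V}\sigma_vf_n^{(0)}(v)^2,\qquad
h_0[f_n^{(\sigma)}]=\lambda_n(\sigma)-\sum_{v\in\V}\sigma_vf_n^{(\sigma)}(v)^2.
\]
Apply Lemma \ref{lem:fan} to each of the two operators, taking as trial functions the first $N$ eigenfunctions of the other. This gives
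\begin{equation}\label{eq:sandwich}
\sum_{v\in\V}\sigma_v\sum_{n=1}^Nf_n^{(\sigma)}(v)^2\;\le\;\sum_{n=1}^Nd_n(\sigma)\;\le\;\sum_{v\in\V}\sigma_v\sum_{n=1}^Nf_n^{(0)}(v)^2.
\end{equation}
By Theorem \ref{thm:local}, both outer expressions equal $\frac{2N}{|\Gamma|}\sum_v\frac{\sigma_v}{\deg(v)}+O(1)$. This proves \eqref{eq:sum}, and dividing by $N$ gives \eqref{eq:mean}.\qed

\section{Discussion and open questions}\label{sec:discussion}

\subsection*{Relation to earlier work}

The plan of reducing the mean gap to a local Weyl law is that of \cite{RWY}, and is shared by \cite{BSS,BK}. Those papers differentiate individual eigenvalues along a path of Robin parameters. They must therefore allow for eigenvalue crossings and control the eigenfunctions uniformly along the path. The inequalities \eqref{eq:sandwich}, which express the familiar concavity of eigenvalue sums, involve only the two ends of the path. Eigenvalue sums, in the form of Riesz means, are also the starting point of \cite{FL}.

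The devices in Section \ref{sec:local} have classical precedents. Testing Parseval's identity on locally supported functions is a standard way to study the spectral function of a Sturm-Liouville operator \cite{LS}. Li and Yau \cite{LY} and Kr\"oger \cite{Kroger} played an eigenfunction expansion against a Fourier expansion to bound eigenvalue sums. Comparing two systems by computing a trace in two ways is familiar from density theorems in sampling theory \cite{RS}. The passage from $f_n$ to $u_n$ is the usual projection onto the symmetric functions on a star. For discrete graphs, a local Weyl law was obtained without a Tauberian theorem in \cite{BKR}. We have not found the present combination of these ideas, or the remainder in \eqref{eq:sum} for general graphs, in the literature.

\subsection*{The remainder}

Subtracting two instances of \eqref{eq:sum} shows that the average of any $K$ consecutive gaps is $\langle d\rangle+O(1/K)$, uniformly in the position of the window. For $K=1$ this recovers the boundedness of the gaps.

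The remainder in \eqref{eq:sum} need not converge, as an example from \cite{BK} shows. Take $\Gamma=[-1,1]$, with Neumann ends and Robin parameter $s\geq0$ at the midpoint. The odd eigenfunctions have wave numbers $(j-\frac12)\pi$, $j\ge1$, for every $s$. The wave numbers of the even ones solve $2k\tan k=s$, which has exactly one root in each interval $[(j-1)\pi,(j-\frac12)\pi)$. Thus $d_{2j}=0$ for all $j$, while $\langle d\rangle=s/2$. The remainder drops by $s/2$ at every even $N$, so the rate $O(1/N)$ for the mean cannot be improved to $o(1/N)$.

One may ask whether the remainder has a Ces\`aro mean of its own, and how this mean depends on $\Gamma$. An answer would complement the Gelfand-Levitan trace formula of Freitas and Lipovsk\'y \cite{FrLi}, whose hypotheses exclude the Kirchhoff and $\delta$ conditions.

\subsection*{Potentials}

Bifulco and Kerner allow a smooth bounded potential to be added to both operators. The proof above extends to any real $W\in L^\infty(\Gamma)$, with remainder $O(\log N)$.

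Indeed, $W$ moves each eigenvalue by at most $\|W\|_\infty$, so $k_n=\omega_n+O(1)$ for large $n$. Now $u_n''+k_n^2u_n=F_n$, where $F_n:=\sum_{e\in\E_v}(Wf_n)|_e$ is bounded in $L^2(0,r)$. The formula for $u_n$ in \eqref{eq:wave} therefore acquires the extra term
\[
\rho_n(x)=\frac1{k_n}\int_0^x\sin\bigl(k_n(x-t)\bigr)F_n(t)\rmd t=O(1/n),
\]
uniformly in $x$. Step 1 is unchanged. In Step 2, $A_n$ stays bounded and the error in \eqref{eq:row} becomes $O(1/n)$. In Step 3, $M_{nm}$ acquires the extra term $\int\chi\rho_ng_m\rmd x$, whose squares sum over $m$ to $O(n^{-2})$. These terms, and the finitely many rows with small $n$, contribute $O(1)$ to the difference in Step 4. Hence \eqref{eq:local} holds with remainder $O(\log N)$ for $N\geq2$. Since \eqref{eq:sandwich} is unchanged, so does \eqref{eq:sum}. We do not know whether the logarithm is needed.

\end{document}
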